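# A one-supermartingale proof of the Bardet–Christen–Fontbona renewal bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bardet, Christen and Fontbona proved an explicit exponential bound for the coupling time of two renewal processes whose inter-arrival law has a uniform component and an exponential moment. We give a short proof of their theorem, with the same hypotheses and constants. It uses a one-step coupling rule and one explicit supermartingale. The argument gives a stronger bound: a factor $\eta^k$ in the rate is replaced by one of order $\eta/k^2$, and this order is optimal.

## 1. The theorem and what is new

Let $X>0$ have law $F$, and write $\mathcal L(s)=\mathbb E e^{sX}$. Assume that $F$ has a uniform component:
$$
F\ \ge\ 2\eta\,\mathrm{Unif}[c-L,c+L],\qquad c\ge L>0,\quad 0<\eta<\tfrac12. \tag{1}
$$
Fix $\beta>0$ and $\delta\in[0,1)$. Put $a=(1+\delta)\beta$ and $b=(1-\delta)\beta$, and assume $\mathcal L(a)<\infty$. Define
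$$
R=\frac1{2\beta}\log\frac{\mathcal L(a)}{1-\mathcal L(-b)}>0,\qquad k=\lceil R/L\rceil .
$$
The definition of $R$ says that
$$
\mathcal L(-b)+e^{-2\beta R}\mathcal L(a)=1. \tag{2}
$$

The renewal process with delay $x\ge0$ has epochs $S_n=x+X_1+\dots+X_n$, $n\ge0$, where the $X_i$ are independent with law $F$. Its residual life $B^x_t$ is the distance from $t$ to the first epoch strictly after $t$. Given a coupling of $B^x$ and $B^0$, a *coupling time* is an almost surely finite $T$ such that $B^x_t=B^0_t$ for all $t\ge T$.

Let $\bar{\mathcal L}(s)=\mathbb E e^{s\max(\bar X,\bar X')}$, where $\bar X,\bar X'$ are independent copies of $X$ conditioned to exceed $c+L$. We will use only that $\bar{\mathcal L}(s)\ge e^{s(c+L)}$ for $s\ge0$. If $\mathbb P(X>c+L)=0$, one may take this lower bound as the definition.

**Theorem 1** (Bardet, Christen and Fontbona [2, Theorem 1]). *For $\theta\in(0,1]$ put*
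$$
p=\eta^k,\qquad Q=e^{\theta\beta(R+\lfloor R/L\rfloor c)}\,\bar{\mathcal L}(\theta\beta).
$$
*For each $x\ge0$ there is a coupling of $B^x$ and $B^0$ with a coupling time $T$ such that*
$$
\mathbb P(T>t)\le \exp\big(\theta\beta x\mathbf 1_{x>R}\big)\,\frac{pQ}{1-(1-p)Q}\,e^{-\theta\delta\beta t} \tag{3}
$$
*for all $t\ge x$ and all $\theta\in(0,1]$ with $(1-p)Q<1$.*

### Previous work

Exponential convergence without explicit constants is classical [1, Theorem VII.2.10]. Other quantitative approaches include Kalashnikov's contraction condition [7, Chapter 6], Zverkina's use of Lorden's inequality [11], and Gabriel's Doeblin argument under hypotheses on the hazard rate [6]. Baxendale [3, Theorem 3.2] gives explicit rates in the lattice case.

The only proof of Theorem 1 that I know is the original one. It alternates between running the two processes independently until they are $R$-close and attempting a run of up to $k$ consecutive successful couplings. It has three main ingredients:

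- an exponential estimate for the time needed to become $R$-close [2, Proposition 1];
- a measurable construction of the attempts, with estimates of their duration both overall and on failure [2, Lemma 2];
- a Laplace bound for sub-geometric sums of dependent variables [2, Lemma 3].

These are then combined in a recursive construction [2, Section 4].

### What is new

We prove the following statement directly. Theorem 1 follows from it by a few lines of algebra.

**Theorem 2.** *Suppose $\delta>0$, and put $N=k(k+1)/(2\eta)$. For each $x\ge0$ there is a coupling of $B^x$ and $B^0$ with a coupling time $T$ such that*
$$
\mathbb E\,e^{\theta\delta\beta T}\le\frac{e^{\theta\beta x}}{1-N(e^{\theta\beta R}-1)} \tag{4}
$$
*for all $\theta\in(0,1]$ for which the denominator is positive.*

The idea is to make no coupling attempts. While the gap between the two processes is at most $R$, we let it perform a lazy random walk. There are then no failures or restarts to account for, and one inequality about a single step replaces the three ingredients above. The only tools are Jensen's inequality, Markov's inequality and monotone convergence. Sections 2 and 3 contain the whole proof. Section 4, which the proof does not need, shows that the new rate has the optimal order.

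Several ideas are borrowed. The computation for gaps larger than $R$, which explains the definition of $R$, is adapted from [2] and is given in full below. Making a difference perform a lazy random walk is the idea of Mineka's coupling [10]. See [8] for its use in renewal theory and [9] for a version with truncated shifts. Combining a concave function of the distance with a Lyapunov function is familiar from quantitative Harris theorems [4, 5].

## 2. Proof of Theorem 2

### The coupling

Let $I=[c-L,c+L)$. By (1), we can realize $X$ together with a variable $\xi\in\{0,1\}$ so that $\mathbb P(\xi=1)=2\eta$ and, given $\xi=1$, $X$ is uniform on $I$. For $0\le h\le L$, rotate the uniform component by $h$:
$$
X^{(h)}=\begin{cases}
X&\text{if }\xi=0,\\
X-h&\text{if }\xi=1\text{ and }X-h\in I,\\
X-h+2L&\text{if }\xi=1\text{ and }X-h\notin I.
\end{cases} \tag{5}
$$
Rotation preserves the uniform law, so $X^{(h)}$ has law $F$. The three cases have probabilities $1-2\eta$, $2\eta-q$ and $q$, where $q=\eta h/L\le\eta$.

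Take independent copies $(X_n,\xi_n)_{n\ge1}$ of $(X,\xi)$, with natural filtration $(\mathcal F_n)$. Start two particles at $0$ and $x$. Let $m_n\le M_n$ be their ordered positions after $n$ steps, and let $Z_n=M_n-m_n$ be the gap. Step $n+1$ is as follows.

> The rear particle jumps by $X_{n+1}$. The front particle stays put if $Z_n>R$. Otherwise it jumps by $X_{n+1}^{(h)}$, where $h=\min(Z_n,L)$.

If $Z_n=0$, both particles jump by $X_{n+1}$. So once they meet they stay together.

Each particle jumps infinitely often. Otherwise the other one would eventually make every jump $X_n$ while staying behind a fixed point, which is impossible since $\sum X_n=\infty$ almost surely.

Whether a given particle jumps at step $n+1$ is determined by $\mathcal F_n$. If it does, its jump has conditional law $F$ given $\mathcal F_n$. Summing over the step at which its $i$-th jump occurs shows that this jump has law $F$ and is independent of its earlier jumps. Thus the particles trace out renewal processes with delays $0$ and $x$. In particular, $m_n\uparrow\infty$.

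Let $\tau=\inf\{n:Z_n=0\}$ and $T=\lim_n m_{n\wedge\tau}$. Then $T$ is the position where the particles meet, or $\infty$ if they never do. We have $B^x_t=B^0_t$ for all $t\ge T$. The construction does not depend on $\theta$.

### The supermartingale

Put $\varepsilon=e^{\theta\beta R}-1$, so that $\varepsilon N<1$. For integers $j\ge0$ define
$$
g(j)=\frac{(k-j)(k-j+1)}{2\eta}\quad(j\le k),\qquad g(j)=0\quad(j>k).
$$
This function is nonincreasing, with $g(0)=N$ and $g(k)=0$. The quadratic formula is also valid at $j=k+1$, so
$$
g(j-1)-2g(j)+g(j+1)=1/\eta\qquad(1\le j\le k). \tag{6}
$$
Set
$$
v(z)=1-\varepsilon\,g(\lceil z/L\rceil),\qquad
Y_n=v(Z_n)\,\exp\Big(\frac\theta2\,(aM_n-b\,m_n)\Big).
$$
Then $0<1-\varepsilon N\le v\le1$, and $v(z)=1$ for $z>R$.

We claim that $(Y_{n\wedge\tau})$ is a supermartingale. Condition on $\mathcal F_n$, and suppose that the gap is $z>0$. Write $X=X_{n+1}$, let $z'$ be the next gap, and let $\Delta$ be the increment of $aM_n-b\,m_n$. We must show that
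$$
\mathbb E\big[e^{\theta\Delta/2}\,v(z')\big]\le v(z). \tag{7}
$$

*Case $z>R$.* If $X\le z$, then $\Delta=-bX$. If $X>z$, the particles change order, and $\Delta=a(X-z)-bz=aX-2\beta z$. Hence, by (2),
$$
\mathbb E e^{\Delta}\le\mathcal L(-b)+e^{-2\beta R}\mathcal L(a)=1.
$$
Jensen's inequality gives $\mathbb E e^{\theta\Delta/2}\le1$. Since $v(z')\le1=v(z)$, (7) follows.

*Case $0<z\le R$.* Let $j=\lceil z/L\rceil\in\{1,\dots,k\}$ and $h=\min(z,L)$. As $h\le z$, the particles keep their order. In the three cases of (5), the new gap is $z$, $z-h$ or $z-h+2L$. Correspondingly, $j'=\lceil z'/L\rceil$ is $j$, $j-1$ or $j+1$. Since $q\le\eta$ and $g$ is nonincreasing, (6) gives
$$
\mathbb E\,g(j')\ge(1-2\eta)g(j)+\eta g(j-1)+\eta g(j+1)=g(j)+1.
$$
That is, $\mathbb E\,v(z')\le v(z)-\varepsilon$.

Next, $\Delta=aX^{(h)}-bX\le aX^{(h)}$. Put $G=e^{\theta aX^{(h)}/2}\ge1$. By Jensen's inequality and (2),
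$$
\mathbb E\,G\le\mathcal L(a)^{\theta/2}\le e^{\theta\beta R}=1+\varepsilon.
$$
Because $0\le v\le1$, we have
$$
e^{\theta\Delta/2}v(z')\le G\,v(z')\le v(z')+G-1.
$$
Taking expectations gives (7). This proves the claim.

### Conclusion

We have $aM_n-b\,m_n\ge(a-b)m_n=2\delta\beta m_n$, and $a\le2\beta$. Therefore
$$
(1-\varepsilon N)\,\mathbb E\,e^{\theta\delta\beta m_{n\wedge\tau}}\le\mathbb E\,Y_{n\wedge\tau}\le Y_0\le e^{\theta\beta x}.
$$
Monotone convergence gives (4). Every sufficiently small $\theta>0$ satisfies $\varepsilon N<1$, so $T$ is almost surely finite. ∎

## 3. Proof of Theorem 1

Suppose first that $\delta>0$, and take the coupling of Theorem 2. Let $\theta$ satisfy $(1-p)Q<1$, and put $u=e^{-\theta\beta R}<1$.

Since $\bar{\mathcal L}(\theta\beta)\ge e^{\theta\beta c}$ and $(\lfloor R/L\rfloor+1)c\ge R$, we have $Q\ge u^{-2}$. Thus
$$
1-p<1/Q\le u^2\le u.
$$
Since $\eta<1/2$, the binomial theorem gives
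$$
N+2\le\frac{1+k+\binom k2}{\eta}\le\frac{2^k}{\eta}\le\frac2p.
$$
Hence $p(N+1)\le2-p\le1+u$. Multiplying by $1-u$ yields
$$
p(N+1)(1-u)\le1-u^2\le1-1/Q.
$$
So the denominator $D=1-N(u^{-1}-1)$ of (4) satisfies
$$
uD=1-(N+1)(1-u)\ \ge\ 1-\frac{1-1/Q}{p}=\frac{1-(1-p)Q}{pQ}>0.
$$
Theorem 2 and Markov's inequality now give, for every $t\ge0$,
$$
\mathbb P(T>t)\le e^{\theta\beta(x-R)}\,\frac{pQ}{1-(1-p)Q}\,e^{-\theta\delta\beta t}.
$$
This implies (3), because $x-R\le x\mathbf 1_{x>R}$.

If $\delta=0$, the right side of (3) is at least $1$, because $Q\ge1$. Any coupling with a finite coupling time then suffices. Theorem 2 supplies one when applied with $(\beta/2,1/2)$ in place of $(\beta,\delta)$. ∎

## 4. Complements

### The gain in the rate

Let $\delta>0$. As seen in Section 3, the hypothesis of Theorem 1 forces $e^{-2\theta\beta R}>1-p$. Since $p<1/2$, we have $1-p\ge e^{-2p}$. Every rate $\theta\delta\beta$ supplied by Theorem 1 is therefore less than
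$$
\frac{\delta}{R}\,\eta^k .
$$
Theorem 2 supplies every positive rate less than
$$
\lambda_*=\frac\delta R\,\log\Big(1+\frac{2\eta}{k(k+1)}\Big).
$$
The restriction $\theta\le1$ costs nothing here. Indeed, with $y=\mathcal L(-b)$ we have $\mathcal L(a)\ge\mathcal L(b)\ge1/y$. So $e^{2\beta R}\ge1/(y(1-y))\ge4$, and $N(e^{\theta\beta R}-1)<1$ already forces $\theta<1$.

The next example shows that $\lambda_*$ cannot in general be improved by more than an absolute factor. Its method, locating a complex root of $\mathcal L(s)=1$, follows Baxendale's lattice example [3, Section 3.1].

**Proposition 3.** *Let $0<L\le1/8$ and $0<\eta<1/2$. Let $X$ be uniform on $[1-L,1+L]$ with probability $2\eta$, and equal to $1$ otherwise. With $\beta=1$ and $\delta=1/2$, we have $\lambda_*\ge\eta L^2/4$. Conversely, there is $K>0$ such that every coupling time of $B^{1/2}$ and $B^0$ satisfies*
$$
\mathbb P(T>t)\ge K e^{-24\eta L^2t}\qquad(t\ge0).
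$$

*Proof.* Since $7/8\le X\le9/8$,
$$
R\le\frac12\log\frac{e^{27/16}}{1-e^{-7/16}}<1.4.
$$
Hence $k(k+1)\le(1.4+L)(1.4+2L)/L^2\le2.6/L^2$, and
$$
\lambda_*\ge\frac{\log(1+\eta L^2/1.3)}{2.8}\ge\frac{\eta L^2}4.
$$

For complex $s$, write $\mathcal L(s)=e^s(1+w(s))$, where
$$
w(s)=2\eta\Big(\frac{\sinh(sL)}{sL}-1\Big).
$$
On the disc $|s-2\pi i|\le1$ we have $|sL|\le1$. The power series of $\sinh$ then gives
$$
|w(s)|\le2\eta(\sinh1-1)|sL|^2\le20\eta L^2<1/6.
$$
It follows that $|\log(1+w(s))|\le24\eta L^2<1$. The continuous map $s\mapsto2\pi i-\log(1+w(s))$ sends the disc into itself, so it has a fixed point $s$ by Brouwer's theorem. This point satisfies
$$
\mathcal L(s)=1,\qquad |\operatorname{Re}s|\le24\eta L^2<1,\qquad e^{s/2}\ne1.
$$

Now $(e^{sS_n})$ is a martingale, and $\min\{n:S_n>t\}$ is a bounded stopping time. Optional stopping gives $\mathbb E e^{sB^x_t}=e^{s(x-t)}$. For $x\in\{0,1/2\}$ we have $B^x_t\le9/8$. Therefore
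$$
|e^{s/2}-1|\,e^{-t\operatorname{Re}s}
=\big|\mathbb E e^{sB^{1/2}_t}-\mathbb E e^{sB^0_t}\big|
\le2e^{9/8}\,\mathbb P(T>t).\qquad∎
$$

### Total variation and renewal measures

The two estimates of [2, Corollary 1] also reduce quickly to the tail of $T$. First, the total variation distance between the laws of $B^x_t$ and $B^0_t$ is at most $\mathbb P(T>t)$.

Second, let $U^x$ be the renewal measure with delay $x$, and let $A\subset(0,\infty)$ be a bounded Borel set. Restarting at the first epoch after $t$ gives $U^x(t+A)=\mathbb E\,H(B^x_t)$, where $H(y)=U^y(A)$. For $y>0$ we have $0\le H(y)\le1+U^0((0,\sup A))$. Hence
$$
|U^x(t+A)-U^0(t+A)|\le\big(1+U^0((0,\sup A))\big)\,\mathbb P(T>t).
$$
By Theorem 2, both estimates decay at every rate below $\lambda_*$.

## References

1. S. Asmussen, *Applied Probability and Queues*, 2nd ed., Springer, 2003.
2. J.-B. Bardet, A. Christen and J. Fontbona, *Quantitative exponential bounds for the renewal theorem with spread-out distributions*, arXiv:1504.06184.
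3. P. H. Baxendale, *Renewal theory and computable convergence rates for geometrically ergodic Markov chains*, Ann. Appl. Probab. 15 (2005); arXiv:math/0503515.
4. A. Eberle, A. Guillin and R. Zimmer, *Quantitative Harris-type theorems for diffusions and McKean–Vlasov processes*, arXiv:1606.06012.
5. A. Eberle and M. B. Majka, *Quantitative contraction rates for Markov chains on general state spaces*, arXiv:1808.07033.
6. P. Gabriel, *Measure solutions to the conservative renewal equation*, arXiv:1704.00582.
7. V. V. Kalashnikov, *Topics on Regenerative Processes*, CRC Press, 1994.
8. T. Lindvall and L. C. G. Rogers, *On coupling of random walks and renewal processes*, J. Appl. Probab. 33 (1996).
9. D. Luo and J. Wang, *Refined basic couplings and Wasserstein-type distances for SDEs with Lévy noises*, Stochastic Process. Appl. 129 (2019).
10. J. Mineka, *A criterion for tail events for sums of independent random variables*, Z. Wahrsch. Verw. Gebiete 25 (1973).
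11. G. A. Zverkina, *Lorden's inequality and coupling method for backward renewal process*, arXiv:1706.00922.
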